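\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the Jacobi identity for covariant brackets in gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lagrange anchor defines covariant brackets of physical observables in a classical gauge theory, Lagrangian or not. Their Jacobi identity is known under an additional locality assumption on the anchor. We study the brackets of an arbitrary anchor, imposing only a condition on principal symbols that the usual relativistic systems satisfy. If the gauge symmetry has $r$ stages and space-time has dimension $n$, the brackets are always Poisson for $3(r+1)\le 2n$. This covers equations of Yang--Mills and Einstein type for all $n\ge3$, and the bound is sharp. In the wider range $r\le n-2$ the Jacobi identity holds as soon as one of the three observables is built from local gauge invariant fields. For form fields the Jacobiator is a triple cup product on the Cauchy surface.
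\end{abstract}

\maketitle

\section{Introduction}

Peierls' formula \cite{P} expresses the Poisson bracket of two observables through the effect that each has on the other when it is added to the action. It needs no canonical variables, but it does need an action. Sharapov \cite{Sh1,Sh2} showed that the action can be replaced by a Lagrange anchor, a weaker structure introduced in \cite{KazLS} for the quantization of non-Lagrangian dynamics. His main statement \cite[Prop.~4.1]{Sh2} is that the resulting brackets preserve physical observables and satisfy the Jacobi identity. It rests on the assumption that certain structure functions in the commutation relations of the anchor are local. This is a nonlinear condition, to be checked for each anchor separately. It holds for the integrable anchors of \cite{KLS1}, and the later construction of weak Poisson brackets in \cite{Sh3} likewise starts from a total BRST charge. In mechanics such a condition cannot be avoided \cite{KLS2}. For the Peierls bracket of Lagrangian gauge theories and its homological formulations, see \cite{Kh,BMS,BEFK}.

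For equations without gauge symmetry, Lagrange anchors are the variational bivectors of \cite{KKVV}. Evolution systems with nondegenerate symbol have no variational trivectors \cite{G,KKV}, so all their bivectors are Poisson. Krasil'shchik \cite{Kr} recently found non-Poisson bivectors for $u_{xy}=0$, $u_{xx}+u_{yy}=0$ and $u_{xyz}=0$, and conjectured that trivectors are generically absent in dimension greater than two. These works do not treat gauge systems. Such systems have conservation laws of lower form degree \cite{HKS,V}, and their products are a further source of trivectors.

In this paper we determine what happens to the Jacobi identity in gauge theories when the assumption on the anchor is dropped. Let $n$ be the dimension of space-time and $r$ the number of stages of the gauge symmetry, so that $r=1$ for Yang--Mills fields and gravity, and an $r$-form gauge field has $r$ stages. We impose a condition on principal symbols, called admissibility, which involves neither the anchor nor the lower-order terms of the field equations. Then the following statements hold for every Lagrange anchor and at every solution.
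\begin{enumerate}
\item If $3(r+1)\le 2n$, the brackets satisfy the Jacobi identity (Theorem~\ref{A}). For every pair with $n\ge 3$ and $r\le n-1$ that violates this inequality, there is a counterexample (Section~\ref{ex}).
\item If $r\le n-2$, the Jacobi identity holds whenever one of its three entries is built from local gauge invariant fields (Theorem~\ref{B}). This fails for $r=n-1$.
\item If the gauge symmetries are those of form fields of degree at most $n-2$, with arbitrary interactions, the Jacobiator is a triple cup product on the Cauchy surface (Theorem~\ref{C}).
\end{enumerate}
The last two results cannot be obtained by verifying the locality assumption. We give a Poincar\'e invariant anchor for the Kalb--Ramond field which violates it on every open set. Its brackets are Poisson on Minkowski space and are not Poisson when space is a three-torus.

The passage to principal symbols is the method of \cite{G,V}. The part played by the characteristic variety is analogous to that of nondegenerate dispersion laws in \cite{ZS}. To handle gauge symmetries we apply the acyclicity lemma of Peskine and Szpiro \cite{PS} to a tensor product of three symbol complexes.

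We retain the assumption of \cite{Sh1} that advanced and retarded solutions exist. Like \cite{Sh1,Sh2}, we do not choose a topological algebra of functionals. The Jacobi identity involves only the first variation of a bracket at one solution, and this variation is constructed explicitly below.

\section{Classical gauge systems}

\subsection{Kinematics and dynamics}
Space-time is an oriented $n$-manifold $M=\R\times N$ with a volume form. All sections are smooth, and all differential operators have finite order. For a vector bundle $E$, let $\Gamma_0(E)$ be the space of compactly supported sections. Let $\Gamma_+(E)$ consist of the sections whose support meets each set $(-\infty,t]\times N$ in a compact set, and define $\Gamma_-(E)$ in the same way using $[t,\infty)\times N$. The pairing $\la\,\cdot\,,\cdot\,\ra$ of sections of dual bundles includes integration over $M$. It is defined, and integration by parts is allowed, when the supports have compact intersection. This is the case for a section in $\Gamma_+$ and a section in $\Gamma_-$. An asterisk on an operator denotes its formal adjoint.

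Let $T[\varphi]=0$ be a system of differential equations, and fix a solution $\varphi$. We describe the nearby fields as sections of a vector bundle $F$, with $T$ taking values in a vector bundle $E$. An operator is called \emph{local} if it is a (poly)differential operator whose coefficients are smooth functions of a finite jet of the field. The derivative of a local operator $O$ with respect to the field in the direction $X\in\Gamma(F)$ is written $O'_X$. The Jacobi operator is $JX=T'_X$, and $T''(X,Y)=J'_XY$ is symmetric. The sign $\approx$ means equality modulo terms linear in $T$ and its derivatives. Such an equality holds at $\varphi$ and may be differentiated along any $X$ with $JX=0$. Unless stated otherwise, everything is evaluated at $\varphi$.

\subsection{Gauge symmetries and physical observables}
The gauge generators form a local operator $R$ with $JR\approx0$. Together with their reducibility relations they give a complex of differential operators
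\begin{equation}\label{E}
\cE:\qquad 0\to\Gamma(E_{r+1})\to\cdots\to\Gamma(E_2)\xrightarrow{\,R\,}\Gamma(E_1)\xrightarrow{\,J\,}\Gamma(E_0)\to0,
\end{equation}
where $E_1=F$ and $E_0=E$. We call $r$ the \emph{number of stages}. It is $0$ when there is no gauge symmetry and $1$ for irreducible generators. The field equations may also obey Noether identities, about which we assume nothing.

A \emph{physical observable} is a functional $A$ with $R^*A'\approx0$, where $A'$ is its functional derivative. We require that $A'$ and $A''X$ belong to $\Gamma_0(F^*)$ for all $X\in\Gamma(F)$, and that $\la A''X,Y\ra=\la A''Y,X\ra$.

Throughout the paper we assume the causality condition
\begin{itemize}
\item[(C)] every $f\in\Gamma_\pm(F^*)$ with $R^*f=0$ has the form $f=J^*\psi$ with $\psi\in\Gamma_\pm(E^*)$.
\end{itemize}
It is a part of the exactness assumption under which the brackets are defined in \cite[Sec.~2.3]{Sh1}.

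\subsection{Symbols}
By a \emph{weighted complex} we mean a bounded complex of differential operators $Q:\Gamma(E_k)\to\Gamma(E_{k-1})$, $k\in\mathbb Z$, in which every $E_k$ is a direct sum of subbundles carrying integer weights, and the block of $Q$ from weight $w$ to weight $w'$ has order at most $w'-w$. The terms of order exactly $w'-w$ define the Douglis--Nirenberg symbol. For each $x\in M$ and each complex covector $p$ at $x$, the symbol is a complex of vector spaces.

Let $\ell(p)$ be the largest $k\ge1$ in which this complex has nonzero homology, and put $\ell(p)=0$ if there is no such $k$. The \emph{characteristic variety}
$$
Z_x=\{p\in T^*_xM\otimes\C\;|\;\ell(p)>0\}
$$
is a closed algebraic cone.

\begin{defn}
A weighted complex is \emph{tame} if, at every $x$, the cone $Z_x$ is not the whole space and $\ell(p)\le1$ for $p\neq0$. It is \emph{admissible} if, in addition, no $Z_x$ contains a hyperplane. A gauge system is admissible at $\varphi$ if (\ref{E}) is admissible for some choice of weights.
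\end{defn}

Let $n\ge3$, so that the complex light cone of a Lorentzian metric is an irreducible quadric. The symbols $\varepsilon\mapsto p_\mu\varepsilon$ and $\xi_\mu\mapsto p_\mu\xi_\nu+p_\nu\xi_\mu$ are injective for all complex $p\neq0$, and exterior multiplication by such a $p$ is exact. Off the light cone, the kernels of the Maxwell, Einstein and $r$-form symbols consist of pure gauges, while the wave and Dirac symbols are invertible. Therefore every system whose symbol is a direct sum of these standard ones is admissible. Its lower-order terms need not come from an action.

More generally, suppose that $n\ge3$ and that the symbol complex is Lorentz covariant and exact in positive degrees as a complex of modules over $\C[p]$. By the Auslander--Buchsbaum formula, the set $\{\ell\ge k\}$ has codimension at least $k$. The only nonempty proper closed invariant cones are the light cone and the origin. Hence such a complex is admissible.

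\section{The Lagrange anchor}

\subsection{The Schouten square}
A \emph{Lagrange anchor} is a local operator $V:\Gamma(E^*)\to\Gamma(F)$ such that $JV\approx V^*J^*$. Explicitly, there is a local skew-symmetric bidifferential operator $C$ such that
\begin{equation}\label{anchor}
\la\chi,JV\psi\ra-\la\psi,JV\chi\ra=\la C(\psi,\chi),T\ra,\qquad \psi,\chi\in\Gamma_0(E^*),
\end{equation}
identically in the field. We impose no other condition on $V$.

Define bidifferential operators $\mu$ and $\nu$ with values in $\Gamma(F^*)$ by
$$
\la\mu(\psi,\chi),X\ra=\la\chi,T''(X,V\psi)\ra,\qquad \la\nu(\psi,f),X\ra=\la f,V'_X\psi\ra .
$$
Differentiating (\ref{anchor}) at $\varphi$ in an arbitrary direction, we get
\begin{equation}\label{danchor}
\mu(\psi,\chi)-\mu(\chi,\psi)+\nu(\psi,J^*\chi)-\nu(\chi,J^*\psi)=J^*C(\psi,\chi).
\end{equation}
This is an identity between differential operators, so it holds for sections with any supports. Put
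\begin{equation}\label{tau}
\tau(\psi,\chi)=V'_{V\psi}\chi-V'_{V\chi}\psi-VC(\psi,\chi).
\end{equation}
Up to normalization, this is the expression for the Schouten square of $V$ given in \cite{KKVV}. Take (\ref{danchor}) for $(\psi_2,\psi_3)$, pair it with $V\psi_1$, and sum over cyclic permutations. The terms with $\mu$ cancel because $T''$ is symmetric. Using $JV=V^*J^*$ on the right-hand side, we obtain
\begin{equation}\label{cyc}
\sum_{\rm cyc}\la J^*\psi_1,\tau(\psi_2,\psi_3)\ra=0,\qquad \psi_i\in\Gamma_0(E^*).
\end{equation}

\subsection{Local trilinear functionals}
Let $\cE^1,\cE^2,\cE^3$ be weighted complexes. Denote by $\cL_m(\cE^1,\cE^2,\cE^3)$ the direct sum over $i+j+k=m$ of the spaces of functionals
$$
b(\alpha,\beta,\gamma)=\la\alpha,O(\beta,\gamma)\ra,\qquad
\alpha\in\Gamma_0(E^{1*}_i),\quad\beta\in\Gamma_0(E^{2*}_j),\quad\gamma\in\Gamma_0(E^{3*}_k),
$$
where $O$ is a bidifferential operator. These spaces form a chain complex with the differential
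$$
(\partial b)(\alpha,\beta,\gamma)=b(Q^*\alpha,\beta,\gamma)+(-1)^ib(\alpha,Q^*\beta,\gamma)+(-1)^{i+j}b(\alpha,\beta,Q^*\gamma).
$$
The complex $\cL$ is covariant in each argument with respect to chain maps given by differential operators. Identities in $\cL$ remain valid when only $\alpha$ has compact support.

Define $c\in\cL_1(\cE,\cE,\cE)$ by
\begin{equation}\label{c}
c(f,\psi,\chi)=c(\chi,f,\psi)=c(\psi,\chi,f)=\la f,\tau(\psi,\chi)\ra .
\end{equation}
Relation (\ref{cyc}) says that $\partial c=0$.

The locality assumption of \cite{Sh1,Sh2} requires in particular that
\begin{equation}\label{loc}
\tau(\psi,\chi)=RD(\psi,\chi)+W(J^*\psi,\chi)-W(J^*\chi,\psi)
\end{equation}
with bidifferential operators $D$ and $W$, where $w(f,g,\chi)=\la f,W(g,\chi)\ra$ is symmetric in $f$ and $g$. In that case $c$ is a boundary. Indeed, $c=\partial b$ for
\begin{gather*}
b(e,\psi,\chi)=b(\chi,e,\psi)=b(\psi,\chi,e)=\la e,D(\psi,\chi)\ra,\\
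b(f,g,\chi)=b(\chi,f,g)=-b(f,\chi,g)=-w(f,g,\chi),
\end{gather*}
where $e\in\Gamma_0(E_2^*)$.

The next statement is the basis of all three theorems. It holds on any $n$-manifold, in particular on open subsets of $M$.

\begin{prop}\label{van}
Let $\cE^1$ be tame and let $\cE^2$, $\cE^3$ be admissible. Suppose that at every point
$$
\ell_i(0)\le n-1\quad(i=1,2,3),\qquad \ell_1(0)+\ell_2(0)+\ell_3(0)\le 2n .
$$
Then $H_m(\cL(\cE^1,\cE^2,\cE^3))=0$ for all $m>0$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to symbols.} Consider a functional whose operator $O$ has total order $q$ and whose arguments are dual to subbundles of weights $w_1,w_2,w_3$. Assign to it the degree $q-w_1-w_2-w_3$. This defines an exhaustive filtration of $\cL$, which is bounded below and preserved by $\partial$. In each filtration degree, the associated graded complex is the space of sections of a bounded complex of vector bundles of finite rank.

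Fix $x$ and let $\Pi\simeq\C^{2n}$ be the space of triples of complex covectors with $p_1+p_2+p_3=0$. The complexified fibres at $x$, summed over all filtration degrees, form a complex $\mathcal K$ of finitely generated free modules over $S=\C[\Pi]$. It is the tensor product of the three symbol complexes, taken at $p_1$, $p_2$ and $p_3$.

It suffices to prove that $H_m(\mathcal K)=0$ for $m>0$ and all $x$. In that case the graded differentials starting in positive degrees have constant rank, as one sees by descending from the top degree. So the graded complex is exact on smooth sections in these degrees. The filtration degree of a cycle can then be lowered by subtracting a boundary, and after finitely many steps the cycle becomes zero.

\emph{Step 2: a dimension count.} We claim that at a general point of any irreducible subvariety $Y\subset\Pi$,
\begin{equation}\label{ineq}
\ell_1(p_1)+\ell_2(p_2)+\ell_3(p_3)\le\codim Y .
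\end{equation}
Write $Z^i$ for the three characteristic varieties.

Suppose first that no $p_i$ vanishes identically on $Y$. The left-hand side is then the number $j$ of indices with $p_i(Y)\subset Z^i$. Any two of the $p_i$ are coordinates on $\Pi$, so $\codim Y\ge\min(j,2)$. It remains to exclude the case $j=3$, $\codim Y=2$. In this case, in the coordinates $(p_2,p_3)$, we have $Y=Y_2\times Y_3$, where $Y_i$ is an irreducible component of $Z^i$ of codimension one. Both factors are cones. The closure of $Y_2+Y_3$ is irreducible, contains $Y_2$ and $Y_3$, and lies in the proper subvariety $Z^1$. Hence it coincides with both $Y_2$ and $Y_3$. A cone closed under addition is a linear subspace, so $Y_2$ is a hyperplane. This contradicts admissibility.

Suppose next that exactly one $p_i$ vanishes identically on $Y$. If $Y$ is the whole subspace $p_i=0$, the left-hand side equals $\ell_i(0)<n=\codim Y$. Otherwise it is at most $\ell_i(0)+2\le n+1\le\codim Y$.

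In the remaining case $Y=\{0\}$, and (\ref{ineq}) is our last hypothesis.

\emph{Step 3: acyclicity.} We use the following form of the acyclicity lemma \cite[Ch.~I, Lemme~1.8]{PS}. Let $0\to K_s\to\dots\to K_0$ be a complex of finitely generated free modules over a Noetherian local ring of depth at least $s$. If its homology in positive degrees has finite length, then this homology is zero.

Assume that $H=\bigoplus_{m>0}H_m(\mathcal K)\neq0$. Let $\mathfrak p$ be a minimal prime in the support of $H$, and let $Y$ be its variety. Then $H_{\mathfrak p}$ is nonzero and has finite length. The complex $\mathcal K_{\mathfrak p}$ is the direct sum of a contractible complex and a minimal free complex. The ranks of the latter are the dimensions of the homology of $\mathcal K$ evaluated at a general point of $Y$. By the K\"unneth formula and (\ref{ineq}), they vanish in degrees greater than $\codim Y$, which is the depth of the regular local ring $S_{\mathfrak p}$. Applying the acyclicity lemma to the part of the minimal complex in nonnegative degrees, we get $H_{\mathfrak p}=0$, a contradiction.
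\end{proof}

\section{Covariant Poisson brackets}

\subsection{The Jacobiator}
By (C), each physical observable $A$ has \emph{potentials} $\psi_A^\pm\in\Gamma_\pm(E^*)$ with $J^*\psi_A^\pm=A'$. Since $JV\psi_A^\pm=V^*A'$, the sections $V\psi_A^\pm$ are the advanced and retarded fluctuations of \cite{Sh2}. Put
\begin{equation}\label{br}
\psi_A=\psi_A^+-\psi_A^-,\qquad X_A=V\psi_A,\qquad \{A,B\}=\la B',X_A\ra .
\end{equation}
Then $J^*\psi_A=0$ and $JX_A=0$. The symmetry of $JV$ gives the reciprocity relation
$$
\la B',V\psi_A^\pm\ra=\la\psi_B^\mp,JV\psi_A^\pm\ra=\la A',V\psi_B^\mp\ra .
$$
It shows that (\ref{br}) is independent of the choice of potentials, is skew-symmetric, and equals $\pm\{A,B\}^\pm$ in the notation of \cite{Sh2}. The bracket is a bilinear form in $A'$ and $B'$, so it obeys the Leibniz rule.

Now let $JX=0$. Evaluating these definitions at $\varphi+\epsilon X$ with $\epsilon^2=0$, we find the variations
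\begin{gather}
J^*\delta_X\psi_A^\pm=A''X-(J'_X)^*\psi_A^\pm,\qquad \delta_X\psi^\pm_A\in\Gamma_\pm(E^*),\label{dpsi}\\
\delta_X\{A,B\}=\la B''X,X_A\ra+\la B',V'_X\psi_A+V\delta_X\psi_A\ra .\label{dbr}
\end{gather}
Equation (\ref{dpsi}) is solvable by (C). Indeed, differentiating $R^*A'\approx0$ and $JR\approx0$ shows that $R^*A''X$ and $R^*(J'_X)^*\psi^\pm_A$ both equal $-(R'_X)^*A'$. Along a smooth family of solutions and potentials, (\ref{dbr}) is the ordinary derivative of the bracket.

\begin{prop}\label{jac}
Let $V$ be any Lagrange anchor. The bracket of two physical observables has a compactly supported and gauge invariant differential: $\delta_X\{A,B\}=\la\Theta,X\ra$ for all $X\in\ker J$, where $\Theta\in\Gamma_0(F^*)$ and $R^*\Theta=0$. Hence double brackets are defined, and
\begin{equation}\label{Jac}
\Jac(A_1,A_2,A_3):=\sum_{\rm cyc}\{A_1,\{A_2,A_3\}\}=\la A_1',\tau(\psi_{A_2},\psi_{A_3})\ra .
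\end{equation}
\end{prop}

\begin{proof}
Write $f_i$, $\psi_i^\pm$, $X_i$, $\delta_i$ for $A_i'$, $\psi_{A_i}^\pm$, $X_{A_i}$, $\delta_{X_i}$. By the symmetry of $JV$ and (\ref{dpsi}),
$$
\la f_3,V\delta_X\psi_2^\pm\ra=\la A_2''X,V\psi_3^\mp\ra-\la\mu(\psi_3^\mp,\psi_2^\pm),X\ra .
$$
Thus $\delta_X\{A_2,A_3\}$ is the pairing of $X$ with
$$
A_3''X_2-A_2''X_3+\nu(\psi_2,f_3)-\mu(\psi_3^-,\psi_2^+)+\mu(\psi_3^+,\psi_2^-).
$$
The section $C(\psi_2^-,\psi_3^+)$ has compact support, so we may add $J^*C(\psi_2^-,\psi_3^+)$ without changing this pairing. By (\ref{danchor}), the result is
$$
\Theta=A_3''X_2-A_2''X_3+\nu(\psi_2^+,f_3)-\nu(\psi_3^+,f_2)-\mu(\psi_3^-,\psi_2^+)+\mu(\psi_2^-,\psi_3^+).
$$
It has compact support and changes sign when $A_2$ and $A_3$ are exchanged. Define $\eta^\pm\in\Gamma_\pm(E^*)$ by
\begin{align*}
\eta^+&=\delta_2\psi_3^+-\delta_3\psi_2^++C(\psi_2^+,\psi_3^+),\\
\eta^-&=\delta_2\psi_3^--\delta_3\psi_2^-+C(\psi_2^+,\psi_3^-)+C(\psi_2^-,\psi_3^+)-C(\psi_2^-,\psi_3^-).
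\end{align*}
Equation (\ref{dpsi}) reads $J^*\delta_i\psi_j^\pm=A_j''X_i-\mu(\psi_i,\psi_j^\pm)$. Together with (\ref{danchor}) it gives $J^*\eta^+=\Theta$. Further,
$$
\eta:=\eta^+-\eta^-=\delta_2\psi_3-\delta_3\psi_2+C(\psi_2,\psi_3),
$$
and the same two relations give $J^*\eta=0$. So $\eta^\pm$ are potentials for $\Theta$. In particular $R^*\Theta=R^*J^*\eta^+=0$.

By skew-symmetry and (\ref{dbr}),
\begin{align*}
\{A_1,\{A_2,A_3\}\}&=-\la f_1,V\eta\ra,\\
\{A_2,\{A_3,A_1\}\}&=\la A_1''X_2,X_3\ra+\la f_1,V'_{X_2}\psi_3+V\delta_2\psi_3\ra,\\
\{A_3,\{A_1,A_2\}\}&=-\la A_1''X_3,X_2\ra-\la f_1,V'_{X_3}\psi_2+V\delta_3\psi_2\ra .
\end{align*}
The sum of these lines is (\ref{Jac}).
\end{proof}

\begin{thm}\label{A}
Let the gauge system be admissible at $\varphi$, and let $3(r+1)\le2n$. Then the brackets of every Lagrange anchor satisfy the Jacobi identity at $\varphi$ for all physical observables.
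\end{thm}

\begin{proof}
We have $\ell(0)\le r+1\le 2n/3<n$. Proposition~\ref{van} applies to three copies of $\cE$, so the cycle (\ref{c}) is a boundary:
$$
\la f,\tau(\psi,\chi)\ra=b(R^*f,\psi,\chi)-b(f,J^*\psi,\chi)-b(f,\psi,J^*\chi).
$$
All three terms vanish for $f=A_1'$, $\psi=\psi_{A_2}$, $\chi=\psi_{A_3}$. Now use (\ref{Jac}).
\end{proof}

The anchors of a given system form a vector space, and the bracket is linear in the anchor. For $r\le1$ the inequality of the theorem holds in all dimensions $n\ge3$. This gives the following.

\begin{cor}
Let $n\ge3$, and let the symbol complex at each solution be a direct sum of wave, Dirac, Maxwell and Einstein symbols. Then every Lagrange anchor defines Poisson brackets, whatever the topology of $N$, and any two such brackets are compatible.
\end{cor}

\subsection{Local observables}
We say that $A$ is \emph{locally generated} at $\varphi$ if $A'$ is a finite sum of terms $K^*g$, where $g\in C_0^\infty(M)$ and $K:\Gamma(F)\to C^\infty(M)$ is a differential operator with $KR=0$. Every smooth function of finitely many smeared local gauge invariant fields has this property, the operators $K$ being the linearizations of these fields.

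\begin{thm}\label{B}
Let the gauge system be admissible at $\varphi$, and let $r\le n-2$. Then, for every Lagrange anchor, $\Jac(A_1,A_2,A_3)=0$ at $\varphi$ whenever at least one of the three physical observables is locally generated.
\end{thm}

We first show that each gauge invariant quantity obeys a scalar equation of its own.

\begin{lem}\label{scalar}
Let $\cE$ be tame and let $K:\Gamma(F)\to C^\infty(M)$ satisfy $KR=0$. Every nonempty open subset of $M$ contains a nonempty open set $U$ on which $PK=\tilde KJ$ for some differential operators $P$ and $\tilde K$, where $P$ is scalar and its principal symbol is a nonzero polynomial at each point of $U$.
\end{lem}

\begin{proof}
Let $\cO_q(E_k)$ be the vector bundle whose sections are the scalar-valued differential operators on $E_k$ having order at most $q-w$ on the summand of weight $w$. Composition on the right with $J$ and $R$ gives a complex of vector bundles
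$$
\cO_q(E_0)\to\cO_q(E_1)\to\cO_q(E_2).
$$
Let $h_q(x)$ be the dimension of its middle homology at $x$, and fix $x_0$ in the given open set. Passing to the associated graded complex, we bound $h_q(x_0)$ by the dimension of the part of degree at most $q$ in the middle homology of the transposed symbol complex. This homology is a finitely generated graded module over $\R[p]$. It is a torsion module, because $Z_{x_0}$ is not the whole space. Hence $h_q(x_0)=O(q^{n-1})$.

Let $K$ be a section of $\cO_{q_0}(E_1)$. The bundle of scalar operators $P$ of order at most $q-q_0$ has rank $\binom{q-q_0+n}{n}$. Choose $q$ so that this rank exceeds $h_q(x_0)$. By upper semicontinuity it exceeds $h_q(x)$ for all $x$ near $x_0$. Since $PKR=0$, the bundle map $(P,\tilde K)\mapsto PK-\tilde KJ$ has, in each of these fibres, a kernel element with $P\ne0$. On some nonempty open subset the map has constant rank. There its kernel is a vector bundle and has a smooth section with $P\not\equiv0$. Take for $U$ the set where the highest-order part of this $P$ does not vanish.
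\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The Jacobiator is cyclically symmetric. By (\ref{Jac}) it is therefore enough to prove that
\begin{equation}\label{Ktau}
K\tau(\psi,\chi)=0\qquad\text{whenever}\quad KR=0,\quad J^*\psi=J^*\chi=0 .
\end{equation}
Work on a set $U$ given by the lemma. Let $\cP$ be the complex $C^\infty(U)\xrightarrow{P}C^\infty(U)$, placed in degrees $1$ and $0$, with weights $0$ and $\operatorname{ord}P$. It is tame and has $\ell(0)\le1$. The pair $(K,\tilde K)$ defines a chain map $\cE\to\cP$. It sends $c$ to a cycle in $\cL_1(\cP,\cE,\cE)$, one component of which is $\la g,K\tau(\psi,\chi)\ra$.

Since $r+1\le n-1$ and $1+2(r+1)\le2n$, this cycle is a boundary by Proposition~\ref{van}. As $\cP$ has no term of degree $2$, we get
$$
\la g,K\tau(\psi,\chi)\ra=-b(g,J^*\psi,\chi)-b(g,\psi,J^*\chi),\qquad g\in C_0^\infty(U).
$$
This proves (\ref{Ktau}) on $U$. The union of such sets is dense, so (\ref{Ktau}) holds on $M$ by continuity.
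\end{proof}

\begin{cor}\label{mink}
Under the hypotheses of Theorem \ref{B}, suppose that $M=\R^n$ and that $R$ has constant coefficients. Then the Jacobi identity holds for all physical observables.
\end{cor}

\begin{proof}
The space $C_0^\infty(\R^n)$ is a flat module over the ring of differential operators with constant coefficients \cite{M}. Hence every compactly supported solution of $R^*f=0$ is a sum $\sum K_j^*g_j$, where the $K_j^*$ generate the polynomial relations $R^*K^*=0$. So all physical observables are locally generated.
\end{proof}

\subsection{Form fields}
Suppose now that $F=\bigoplus_a\Lambda^{r_a}\oplus F'$, where $\Lambda^j=\Lambda^jT^*M$ and $1\le r_a\le n-2$. Let the gauge transformations shift the forms by exact forms and leave the remaining fields unchanged. Thus the gauge generators and reducibility relations in (\ref{E}) are given by the sequences $\Lambda^0\to\dots\to\Lambda^{r_a}$, with weights increasing by one at each arrow. The field equations may be nonlinear and non-Lagrangian.

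Put $s_a=n-1-r_a$. For a physical observable $A$, the $a$-th component of $A'$ is a closed, compactly supported $(s_a+1)$-form. Its integral over time defines a class
$$
\alpha_a(A)\in H_c^{s_a}(N).
$$

\begin{thm}\label{C}
Let such a system be admissible at $\varphi$. Then
\begin{equation}\label{H1}
H_1(\cL(\cE,\cE,\cE))\simeq\bigoplus_{a,b,e}H^{\,r_a+r_b+r_e-2n+2}(M).
\end{equation}
The same holds on open subsets of $M$, compatibly with restriction. For every Lagrange anchor there are classes $\Omega^{abe}\in H^{\,r_a+r_b+r_e-2n+2}(N)$, depending only on the anchor and on $\varphi$, such that
\begin{equation}\label{cup}
\Jac(A_1,A_2,A_3)=\sum_{a,b,e}\int_N\Omega^{abe}\wedge\alpha_a(A_1)\wedge\alpha_b(A_2)\wedge\alpha_e(A_3).
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: comparison with de Rham complexes.} Let $\cD_a$ be the full de Rham complex with $\Lambda^j$ in degree $r_a+1-j$, the weights being continued by one at each arrow. Put $\cD=\bigoplus\cD_a$. The operator $J$ annihilates exact forms. By the Poincar\'e lemma for jets, its restriction to $\bigoplus\Lambda^{r_a}$ factors as $I\circ d$, where $I$ is a differential operator whose blocks have order one less. Define a chain map $\iota:\cD\to\cE$ as the identity in degrees $k\ge2$, the inclusion in degree $1$, the operator $I$ in degree $0$, and zero in negative degrees. It respects the weights, so its mapping cone $\cG$ is a weighted complex.

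For $p\ne0$ the symbol of $\cD$ is exact, so the symbols of $\cG$ and $\cE$ have the same homology. Hence $\cD$ and $\cG$ are admissible. At $p=0$ the symbol of $d$ vanishes. There $\iota$ induces an isomorphism on symbol homology in degrees $k\ge2$ and an injection in degree $1$. Therefore $\ell_{\cG}(0)\le1$, while $\ell_{\cD}(0)$ and $\ell_{\cE}(0)$ are at most $n-1$. The cones of the maps
$$
\cL(\cD,\cD,\cD)\to\cL(\cE,\cD,\cD)\to\cL(\cE,\cE,\cD)\to\cL(\cE,\cE,\cE)
$$
are isomorphic to $\cL(\cG,\cD,\cD)$, $\cL(\cE,\cG,\cD)$ and $\cL(\cE,\cE,\cG)$. By Proposition~\ref{van} they have no homology in positive degrees. So all three maps are isomorphisms on $H_1$.

\emph{Step 2: the homology of $\cL(\cD_a,\cD_b,\cD_e)$.} Identify the dual of $\cD_a$ with the de Rham complex having $\Lambda^{s_a+k}$ in degree $k$, choosing the signs of the pairings so that $Q^*=d$. For a differential form $\omega$, and for arguments of degrees $i,j,k$, put
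$$
c_\omega(\alpha,\beta,\gamma)=(-1)^{s_aj+(s_a+s_b)k}\int_M\omega\wedge\alpha\wedge\beta\wedge\gamma .
$$
Then $c_\omega\in\cL_m$ with $m=n-s_a-s_b-s_e-\deg\omega$, and Stokes' theorem gives $\partial c_\omega=(-1)^{\deg\omega+1}c_{d\omega}$. So the $c_\omega$ form a subcomplex isomorphic to a shifted de Rham complex. We show that its inclusion is a quasi-isomorphism.

The filtration degree of $c_{d\omega}$ is one less than that of $c_\omega$. Hence the symbols of the $c_\omega$ at $x$ are cycles of the complex $\mathcal K$ from the proof of Proposition~\ref{van}. They form a space of dimension $2^n$. This space injects into $H(\mathcal K)$, because its elements are constant in $p$ whereas all boundaries vanish at $p=0$. Up to a shift, $\mathcal K$ is the Koszul complex of the $3n$ components of $p_1,p_2,p_3$. Of these, $2n$ are coordinates on $\Pi$, and the other $n$ are their linear combinations. So $H(\mathcal K)$ has total dimension $2^n$, and the injection is bijective. The quotient of $\cL$ by the subcomplex thus has a fibrewise exact associated graded complex. It is exact by the argument of Step~1 in the proof of Proposition~\ref{van}.

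Since $n-1-s_a-s_b-s_e=r_a+r_b+r_e-2n+2$, this proves (\ref{H1}). The argument applies to any open subset of $M$, and all maps used commute with restriction.

\emph{Step 3: the Jacobiator.} By Steps 1 and 2, $c$ is homologous to the image under $\iota$ of a sum $\sum c_{\omega^{abe}}$ with closed forms $\omega^{abe}$. Boundaries do not contribute to (\ref{Jac}). Write $I^*\psi=(\hat\psi_a)$, so that $\hat\psi_a$ is an $s_a$-form and $d\hat\psi_a=(J^*\psi)_a$. Then
$$
\Jac(A_1,A_2,A_3)=\sum_{a,b,e}\int_M\omega^{abe}\wedge d\hat\psi^+_{1,a}\wedge\hat\psi_{2,b}\wedge\hat\psi_{3,e},
$$
and the last two factors are closed. Take $t$ later than the supports of all $A_i'$ and $\psi_i^-$. Stokes' theorem on $(-\infty,t]\times N$ turns each term into
$$
\pm\int_{\{t\}\times N}\omega^{abe}\wedge\hat\psi^+_{1,a}\wedge\hat\psi^+_{2,b}\wedge\hat\psi^+_{3,e}.
$$
Integrating $d\hat\psi^+_{i,a}=(A_i')_a$ over time shows that the restriction of $\hat\psi^+_{i,a}$ to $\{t\}\times N$ represents $\alpha_a(A_i)$. This is (\ref{cup}) with $\Omega^{abe}=\pm[\omega^{abe}]$.
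\end{proof}

Formula (\ref{cup}) gives a geometric meaning to the bound in Theorem~\ref{A}. For $r$-form fields the classes $\alpha(A)$ are Poincar\'e dual to $r$-cycles in $N$. Three such cycles in general position have no common point if $3r<2(n-1)$, and this is the inequality $3(r+1)\le2n$.

\begin{rem}
One may append differential consequences to the linearized equations before testing admissibility. Let $\tilde\cE$ be obtained from $\cE$ by replacing $J$ with $(J,LJ)$ for a differential operator $L$. The image of $c$ under the chain map $\cE\to\tilde\cE$ is a cycle whose value on $(f,(\psi,0),(\chi,0))$ is $c(f,\psi,\chi)$. Our proofs apply to this cycle, so all the above statements on the Jacobiator hold if $\tilde\cE$ is admissible. This covers, for instance, the Proca field, whose symbol becomes injective off the light cone once the divergence of the equation is added.
\end{rem}

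\section{An example: the Kalb--Ramond field}\label{ex}

Let $N$ be a flat torus and $B$ an $r$-form on $M=\R\times N$, where $n\ge3$ and $r\le n-1$. Put $s=n-1-r$ and $h=\ast dB$. The free field equation is $T=dh=0$. We pair $r$-forms with $(s+1)$-forms by integrating their wedge product, and write $\hat\psi=\ast d\psi$. Then $J\psi=J^*\psi=d\hat\psi$. The system is admissible. It satisfies (C), because the Green operators of the Hodge d'Alembertian commute with $d$.

Choose $\rho\in C_0^\infty(\R)$ with $\int\rho\,dt=1$. Each constant $s$-form $\alpha$ on $N$ defines a physical observable
\begin{equation}\label{Aalpha}
A_\alpha=\int_M B\wedge\rho(t)\,dt\wedge\alpha .
\end{equation}
It has potentials of the form $u^\pm(t)\ast_N\alpha$ with $\hat\psi^\pm=\theta^\pm(t)\,\alpha$, where $\theta^+(t)=\int_{-\infty}^t\rho$ and $\theta^-=\theta^+-1$. Thus $\hat\psi_{A_\alpha}=\alpha$.

\subsection{Four dimensions}
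Take $n=4$, $r=2$, and a constant $\kappa\neq0$. Put
\begin{equation}\label{KR}
V\psi=\psi+\kappa\,h\wedge\hat\psi .
\end{equation}
The left-hand side of (\ref{anchor}) equals
$$
\kappa\int h\wedge(\hat\psi\wedge d\hat\chi-\hat\chi\wedge d\hat\psi)=\kappa\int h\wedge d(\hat\chi\wedge\hat\psi)=\kappa\int T\wedge\hat\chi\wedge\hat\psi .
$$
So $V$ is a Lagrange anchor with $C(\psi,\chi)=-\kappa\,\hat\psi\wedge\hat\chi$. At the solution $B=0$ we find $\tau(\psi,\chi)=3\kappa\,\hat\psi\wedge\hat\chi$, and
$$
\Jac(A_{\alpha_1},A_{\alpha_2},A_{\alpha_3})=3\kappa\int_N\alpha_1\wedge\alpha_2\wedge\alpha_3 .
$$
This is nonzero for $\alpha_i=dx^i$. On the spatially constant modes, the bracket of two coordinates acquires a term proportional to the third momentum, as in the $R$-flux algebra of closed string theory \cite{Lu}.

By (\ref{H1}), the class of $c$ is a nonzero element of $H^0(M)$. It therefore stays nonzero on every nonempty open subset, and (\ref{loc}) has no solution in differential operators on any such subset. The same is then true on Minkowski space, where (\ref{KR}) is Poincar\'e invariant. Nevertheless, the brackets on Minkowski space are Poisson by Corollary~\ref{mink}. So the locality assumption is not necessary for the Jacobi identity.

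\subsection{Sharpness of the bounds}
Let $3(r+1)>2n$, that is, $3s\le n-1$. Take three $r$-forms $B^1,B^2,B^3$ and a constant form $\Omega$ of degree $n-1-3s$ on $N$. Put
$$
V\psi=\big(\psi_1+\Omega\wedge h^3\wedge\hat\psi_2,\;\;\psi_2-(-1)^s\,\Omega\wedge h^3\wedge\hat\psi_1,\;\;\psi_3\big),
$$
where the subscripts now label components. The left-hand side of (\ref{anchor}) is
$$
\int\Omega\wedge h^3\wedge d(\hat\chi_1\wedge\hat\psi_2-\hat\psi_1\wedge\hat\chi_2).
$$
Integration by parts shows that $V$ is an anchor and that $C$ has only a third component. At $B=0$, the first component of $\tau(\psi,\chi)$ is $\Omega\wedge(\hat\psi_3\wedge\hat\chi_2-\hat\chi_3\wedge\hat\psi_2)$. Let $A_a$ be the observable (\ref{Aalpha}) formed from $B^a$ and $\alpha_a$. Then
$$
\Jac(A_1,A_2,A_3)=\pm\int_N\Omega\wedge\alpha_1\wedge\alpha_2\wedge\alpha_3 .
$$
This is nonzero if the four forms are products of complementary sets of coordinate differentials. Hence the inequality in Theorem~\ref{A} cannot be relaxed for any $n\ge3$ and $r\le n-1$.

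For $r=n-1$ take two fields, so that $h^1$ and $h^2$ are functions, and put $V\psi=(\psi_1,h^1\psi_2)$. The left-hand side of (\ref{anchor}) is $\pm\int h^1\,d(\hat\chi_2\psi_2-\hat\psi_2\chi_2)$. So $V$ is an anchor, and $C$ has only a first component. At $B=0$, the second component of $\tau(\psi,\chi)$ is $\hat\psi_1\chi_2-\hat\chi_1\psi_2$. Let $A_1,A_2$ be given by (\ref{Aalpha}) with $\alpha=1$, and let $A_0=\int_M g\,h^2$ with $g\in C_0^\infty(M)$. The observable $A_0$ is locally generated, but $\Jac(A_0,A_1,A_2)=\int_M g$. Thus Theorem~\ref{B} does not extend to $r=n-1$.

Finally, consider the conditions on the symbol. The system $\partial_tu=0$ for $u:M\to\R^3$ has $r=0$ and is tame, but its characteristic variety is a hyperplane. Any bivector $\pi(u)$ on $\R^3$ is an anchor, and, as in mechanics \cite{KLS2}, the brackets are Poisson only if $\pi$ is. So hyperplanes must be excluded. Next, let the field in (\ref{KR}) depend on $n-4\ge1$ further periodic coordinates as parameters. Then $3(r+1)\le2n$, the characteristic variety contains no hyperplane, and the Jacobiator is still nonzero. Here $\ell(p)=3$ for covectors along the additional directions. So the condition $\ell(p)\le1$ for $p\ne0$ cannot be dropped either.

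\end{document}
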